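# Which maximal functions characterise the local Hardy space? A criterion on locally doubling spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martini, Meda and Vallarino characterised the local Hardy space $\mathfrak h^1$ by the radial maximal function of a nonnegative Hölder kernel, on manifolds with positive injectivity radius and Ricci curvature bounded below. They asked whether this extends to locally doubling metric measure spaces. We prove that it does, even for Dini kernels. More generally, for nonnegative kernels satisfying only integral conditions of Hörmander type, we give an explicit necessary and sufficient condition for the characterisation. Both results follow from one principle: a sublinear Calderón–Zygmund operator characterises $\mathfrak h^1$ if and only if it passes a test on nonnegative functions.

## 1. Introduction

### Setting

Let $(X,d,\mu)$ be a metric space with a completed Borel measure. Balls are open, and $V(x,r)=\mu(B(x,r))\in(0,\infty)$. Our only geometric assumption is **local doubling**: for every $R>0$ there is $D_R$ such that
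$$V(x,2r)\le D_RV(x,r)\qquad(x\in X,\ 0<r\le R).$$
Put $D=D_1$. A constant is *structural* if it depends only on the numbers $D_R$. Functions are complex-valued, $f_B$ is the mean of $f$ on $B$, and "supported in" means "vanishing outside". We use the $5r$-covering lemma and the Lebesgue differentiation theorem freely.

An *atom* is a function $a$ supported in a ball $B$ of radius $r_B\le1$, with $\|a\|_2\le\mu(B)^{-1/2}$, and with $\int a=0$ if $r_B<1$. The Banach space $\mathfrak h^1\subset L^1$ consists of the sums $\sum c_ja_j$ of atoms with $\sum|c_j|<\infty$, normed by $\inf\sum|c_j|$ [G, MV, MMV]. An operator $T$ **characterises $\mathfrak h^1$** if
$$\mathfrak h^1=\{f\in L^1:Tf\in L^1\}\quad\text{and}\quad \|f\|_{\mathfrak h^1}\simeq\|f\|_1+\|Tf\|_1 .$$

A *kernel* is a Borel function $K_t(x,y)$ on $(0,1]\times X\times X$ such that each $K_t(x,\cdot)$ is bounded. Set
$$K_tf(x)=\int K_t(x,y)f(y)\,d\mu(y),\qquad K_*f=\sup_{0<t\le1}|K_tf|.$$
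Such suprema are measurable by the measurable projection theorem.

### Previous results

The Euclidean theory of $\mathfrak h^1$ is due to Goldberg [G]. Uchiyama [U1] characterised the Coifman–Weiss space $H^1$ [CW] on Ahlfors regular spaces by nonnegative Hölder kernels with an on-diagonal lower bound. Grafakos, Liu and Yang [GLY] extended his method to doubling spaces with reverse doubling. On such spaces Yang and Zhou [YZ] treated both $H^1$ and $\mathfrak h^1$, for complex kernels that are Hölder and have integral one in each variable.

Reverse doubling was removed in [H+, HYY], for normalised Hölder kernels with exponential decay. Semigroups with Gaussian bounds on doubling spaces are treated in [BDL, LZ]. These works also cover exponents $p<1$, which we do not consider. For homogeneous Fourier multipliers on $\mathbb R^n$, Janson [J] and Uchiyama [U2] determined which systems characterise $H^1$.

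For general kernels without global doubling, the best result I know is that of Martini, Meda and Vallarino [MMV, Theorem 4.15]. It concerns complete $n$-manifolds with positive injectivity radius and Ricci curvature bounded below. Up to a uniformly integrable error, the kernel must be nonnegative, have power decay, be Hölder in $y$, and satisfy $K_t(x,x)\ge ct^{-n}$. The extension to locally doubling spaces is posed as a problem in the introduction of [MMV].

### New results

Call $K$ a **Hörmander kernel** if, for some $A>0$,
$$\int|K_t(x,y)|\,d\mu(y)\le A\quad\text{for all }t,x,\tag{K1}$$
$$\int_{d(x,y)\ge2d(y,z)}\sup_t|K_t(x,y)-K_t(x,z)|\,d\mu(x)\le A\quad\text{whenever }d(y,z)<1,\tag{K2}$$
$$\int_{d(x,y)\ge1}\sup_t|K_t(x,y)|\,d\mu(x)\le A\quad\text{for all }y.\tag{K3}$$
Condition (K2) is that of Zó [Z]. No continuity or normalisation is assumed. Put $K^\sharp=\sup_t|K_t|$ and, with $\inf\emptyset=\infty$,
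$$\Psi_K(L)=\inf\Big\{\int_{\rho\le d(x,y)<r}K^\sharp(x,y)\,d\mu(x):\ y\in X,\ 0<\rho<r\le1,\ V(y,r)\ge LV(y,\rho)\Big\}.$$

**Theorem A.** *Let $K\ge0$ be a Hörmander kernel. Then $K_*$ characterises $\mathfrak h^1$ if and only if $\Psi_K(L)\to\infty$ as $L\to\infty$. It suffices that $\Psi_K(L)\ge4A$ for one $L>1$.*

The next theorem needs neither positivity nor a kernel. Let $T$ map $L^1$ to nonnegative measurable functions, with $T(f+g)\le Tf+Tg$ and $T(cf)=|c|Tf$ a.e. Call $T$ **admissible** with constant $A$ if it is of weak type $(1,1)$, satisfies $\|Tf\|_2\le A\|f\|_2$ on $L^1\cap L^2$, and satisfies
$$\int_{X\setminus2B}Tb\le A\|b\|_1\tag{T}$$
whenever $r_B\le1$, $b\in L^1$ is supported in $B$, and either $\int b=0$ or $r_B=1$.

For $0<\varepsilon<1$ define
$$\Phi_T(\varepsilon)=\inf\frac1{\|u\|_1}\int_{2B}Tu .$$
The infimum is over all balls $B$ with $r_B\le1$ and all nonzero bounded $u\ge0$ supported in $B$ with $\mu\{u>0\}\le\varepsilon\mu(B)$.

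**Theorem B.** *There is a structural constant $C_0$ such that, for every admissible $T$, the following are equivalent.*

* (a) *$T$ characterises $\mathfrak h^1$.*
* (b) *There are $c,C>0$ such that $\Phi_T(\varepsilon)\ge c\log(1/\varepsilon)-C$ for all $\varepsilon$.*
* (c) *$\Phi_T(\varepsilon)\ge C_0A$ for some $\varepsilon$.*

The following consequence answers the question in [MMV].

**Corollary C.** *Let $\omega\ge0$ be nondecreasing on $(0,1]$, with $\sum_{j\ge0}\omega(2^{-j})<\infty$. Let $K$ be a kernel vanishing for $d(x,y)>R_0$, where $R_0<\infty$. Suppose that, with $w=t+d(x,y)$,*
$$|K_t(x,y)|\le\frac{\omega(t/w)}{V(x,w)},\tag{D1}$$
$$|K_t(x,y)-K_t(x,z)|\le\frac{\omega(d(y,z)/w)}{V(x,w)}\quad\text{if }0<4d(y,z)\le w.\tag{D2}$$
*Suppose also that, for some $c_0,t_0>0$, one of the following holds:*

* (α) *$K\ge0$, and $K_t(x,x)\ge c_0/V(x,t)$ for all $x$ and $t\le t_0$;*
* (β) *$\operatorname{Re}\int K_t(x,y)\,d\mu(x)\ge c_0$ for all $y$ and $t\le t_0$.*

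*Then $K_*$ characterises $\mathfrak h^1$. So does $(K+K')_*$ for any measurable $K'$ with $\operatorname{ess\,sup}_y\int\sup_t|K'_t(x,y)|\,d\mu(x)<\infty$.*

The main theorem of [MMV] is the special case of (α) in which $\omega(s)=Cs^\gamma$ and $X$ is a manifold as above, so that $V(x,r)\simeq r^n$ locally. On manifolds we can now drop the injectivity radius assumption and use discontinuous kernels.

**Corollary D.** *Let $X$ be a complete connected Riemannian manifold with Ricci curvature bounded below, and let $\mathcal L$ be its nonnegative Laplacian. Each of the following maximal functions characterises $\mathfrak h^1$:*
$$\sup_{0<t\le1}|e^{-t\mathcal L^\alpha}f(x)|\quad(0<\alpha\le1),\qquad\qquad \sup_{k=0,1,2,\dots}|f_{B(x,2^{-k})}|.$$

Section 6 shows that (K2) cannot be replaced in Theorem A by boundedness of $K_*:\mathfrak h^1\to L^1$.

### Method

We do not use grand maximal functions or reproducing formulae. We iterate the Calderón–Zygmund decomposition from high levels down to low ones. The $L^1$ norm of the good part can only decrease, so the total cancellation over all steps is at most $\|f\|_1$. Up to acceptable errors, each local piece therefore has constant phase, and the test on nonnegative functions applies.

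The idea of telescoping $L^1$ norms to obtain almost constant phase appears in work on Sobolev inequalities by Ayoush, Stolyarov and Wojciechowski [ASW] and by Stolyarov [Sto]. Localisation by Lipschitz cutoffs is used in [MMV].

## 2. Decomposition and localisation

In Sections 2 and 3, $T$ is admissible and $C$ denotes structural constants. Dividing $T$ by $A$, we assume $A=1$.

The weak type bound gives $T(\sum f_i)\le\sum Tf_i$ a.e. whenever $\sum\|f_i\|_1<\infty$. Also
$$\int_ETf\le\mu(E)^{1/2}\|f\|_2.\tag{1}$$
By (1) and (T), $\|Ta\|_1\le C$ for every atom $a$. Hence
$$\|Tf\|_1\le C\|f\|_{\mathfrak h^1}.\tag{2}$$

For a family of balls $B_i=B(x_i,r_i)$, write $k\sim i$ if $2B_k\cap2B_i\ne\emptyset$. A countable family is a *regular cover* of an open set $\Omega$ if:

* $r_i\le1/8$, $2B_i\subset\Omega$, and the balls $\frac12B_i$ cover $\Omega$;
* for each $i$ there are at most $C$ indices $k\sim i$, and $B_k\subset8B_i$ for all of them.

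For example, the balls of radius $1/8$ centred on a maximal $1/16$-separated set form a regular cover of $X$. Given a regular cover, put
$$\psi_i=\min\{1,(2-2d(\cdot,x_i)/r_i)_+\},\qquad \phi_i=\frac{\psi_i}{\max\{1,\sum_{k\sim i}\psi_k\}}.$$
Then $\phi_i$ is supported in $B_i$, is $C/r_i$-Lipschitz, and is at least $1/C$ on $\frac12B_i$. Moreover $\sum\phi_i=\mathbf 1_\Omega$.

We need the following form of the classical decomposition; compare [CW, CR].

**Lemma 1.** *There are structural constants $C_1,\nu>0$ with the following property. Let $g\in L^1$ be supported in $B(o,R)$, where $R\le1$, and let $\lambda>0$ satisfy*
$$\sigma:=\Big(\frac{C_1\|g\|_1}{\lambda V(o,1)}\Big)^{1/\nu}\le\frac12 .$$
*Then there is an open set $\Omega\subset B(o,R+2\sigma)$, with a regular cover $(B_i)$, such that $|g|\le\lambda$ a.e. off $\Omega$ and*
$$\lambda\mu(\Omega)\le C\int_\Omega|g|,\qquad\int_{B_i}|g|\le C\lambda\mu(B_i),\qquad\sum_i\mu(B_i)\le C\mu(\Omega).\tag{3}$$
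*Put $c_i=\int\phi_ig/\int\phi_i$, $b_i=(g-c_i)\phi_i$, $b=\sum b_i$ and $g'=g-b$. Then $\int b_i=0$, $|c_i|\le C\lambda$, $|g'|\le C\lambda$, and*
$$\int_{X\setminus\Omega}Tb\le\sum_i\|b_i\|_1\le C\lambda\mu(\Omega),\tag{4}$$
$$0\le\sum_i\Big(\int\phi_i|g|-\Big|\int\phi_ig\Big|\Big)\le\int_\Omega(|g|-|g'|)=\|g\|_1-\|g'\|_1.\tag{5}$$

*Proof.* Let $\Omega$ be the union of all balls $B$ with $r_B\le1$ and $|g|_B>\lambda$. The covering lemma gives the first inequality in (3). Differentiation gives $|g|\le\lambda$ a.e. off $\Omega$.

Each of these balls meets $B(o,R)$, so $\Omega\subset B(o,3)$. Local doubling gives $V(x,r)\ge C^{-1}r^\nu V(o,1)$ for $x\in B(o,3)$ and $r\le1$. Since $\mu(\Omega)\le C\|g\|_1/\lambda$, we can choose $C_1$ so that every ball in $\Omega$ of radius at most $1$ has radius at most $\sigma$. Thus $\Omega\subset B(o,R+2\sigma)$ and $\rho(x):=d(x,X\setminus\Omega)\le\sigma$.

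Choose a maximal disjoint family of balls $B(x_i,\rho(x_i)/100)$ with $x_i\in\Omega$, and put $r_i=\rho(x_i)/20$. For $x\in\Omega$, maximality gives $i$ with $d(x,x_i)<(\rho(x)+\rho(x_i))/100$. Since $\rho$ is 1-Lipschitz, $d(x,x_i)<2\rho(x_i)/99<r_i/2$. If $k\sim i$, then $9/11\le r_k/r_i\le11/9$. By disjointness and doubling, $(B_i)$ is a regular cover, and the last inequality in (3) follows.

The ball $21B_i$ has radius at most $1$ and meets $X\setminus\Omega$. This gives the middle inequality in (3), and hence $|c_i|\le C\lambda$ and $\|b_i\|_1\le C\lambda\mu(B_i)$. Now (4) follows from (T). The remaining claims follow from $g'=g\mathbf 1_{X\setminus\Omega}+\sum c_i\phi_i$. ∎

If $h\in L^1$ is supported in $B=B(z,s)$ with $s\le1$, then
$$\int_{2s\le d(x,z)<4s}Th\le C\|h\|_1.\tag{6}$$
To see this, apply (T) to $h-h_B\mathbf 1_B$ and (1) to $h_B\mathbf 1_B$. Using (6) with $s=\frac18,\frac14,\frac12$, and (T) with radius $1$, we also get
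$$\int_{X\setminus2B}Th\le C\|h\|_1\quad\text{if }h\text{ is supported in }B\text{ and }r_B=1/8.\tag{7}$$

**Lemma 2.** *Let $h\in L^1$ be supported in a ball $B$ of radius $r\le1$, and let $\phi:X\to[0,1]$ be $\beta$-Lipschitz. Then*
$$\int_{2B}|T(\phi h)-\phi\,Th|\le C\beta r\|h\|_1.$$

*Proof.* By truncation, the weak type bound and Fatou's lemma, we may assume $h\in L^2$. Let $\delta=2^{-N}r$, and let $\{z_i\}$ be a maximal $\delta$-separated subset of $B$. It is finite. Write $h=\sum h_i$, with disjointly supported pieces $h_i$ supported in $B(z_i,\delta)$, and put $h^\delta=\sum\phi(z_i)h_i$.

Outside one null set,
$$|Th^\delta-c\,Th|\le\sum_i|\phi(z_i)-c|\,Th_i$$
for all rational $c\ge0$, and hence for all $c\ge0$. At the point $x$ take $c=\phi(x)$. Applying (1) on $B(z_i,2\delta)$ and (6) with $s=\delta,2\delta,\dots,r$, we obtain
$$\int_{2B}|Th^\delta-\phi\,Th|\le2\beta\delta\sum_iV(z_i,2\delta)^{1/2}\|h_i\|_2+C\beta r\|h\|_1.$$
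The first term on the right is at most $C\beta\delta\mu(2B)^{1/2}\|h\|_2$. Let $N\to\infty$, noting that $h^\delta\to\phi h$ in $L^2$. ∎

**Lemma 3.** *Let $(B_i)$ be a regular cover. Let $b=\sum b_i$, where $b_i$ is supported in $B_i$ and $\sum\|b_i\|_1<\infty$. Suppose that, for each $i$, either $\int b_i=0$ or $r_i=1/8$. Then*
$$\sum_i\int_{2B_i}T(\phi_ib)\le\|Tb\|_1+C\sum_i\|b_i\|_1.$$

*Proof.* Put $b^i=\sum_{k\sim i}b_k$. This function is supported in $8B_i$, and $\phi_ib=\phi_ib^i$. By Lemma 2,
$$\int_{2B_i}T(\phi_ib)\le\int\phi_i\,Tb^i+C\|b^i\|_1.$$
On $B_i$ we have $Tb^i\le Tb+\sum_k\mathbf 1_{X\setminus2B_k}Tb_k$. Sum over $i$, using $\sum\phi_i\le1$ and either (T) or (7). ∎

## 3. Proof of (c) ⇒ (a) in Theorem B

Assume $\Phi_T(\varepsilon)\ge C_0$, where $C_0$ is fixed in Step 4. By (2), it suffices to show that $f,Tf\in L^1$ implies $f\in\mathfrak h^1$ and
$$\|f\|_{\mathfrak h^1}\le C_\varepsilon(\|f\|_1+\|Tf\|_1).\tag{8}$$
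In Steps 1–4, $f$ is bounded and supported in $B(o,1/2)$, and $\|f\|_1=1$. We use a parameter $\tau\ge2$, chosen large in terms of $\varepsilon$ and the doubling constants. **The constants $C,C_2,C_3,C_4$ below do not depend on $\tau$ or $\varepsilon$.**

### Step 1. The iterated decomposition

Put $\lambda_j=C_2\tau^{2j}/V(o,1)$, where $C_2$ is so large that
$$\sum_{j\ge0}(4^{-j}C_1/C_2)^{1/\nu}\le\tfrac14 .$$
Choose $N\ge1$ with $\|f\|_\infty\le\lambda_N$, and put $g_N=f$. For $j=N-1,\dots,0$, apply Lemma 1 to $g_{j+1}$ at level $\lambda_j$. This produces $\Omega_j$, $B_{ji}$, $\phi_{ji}$ and
$$g_{j+1}=g_j+b_j,\qquad b_j=\sum_ib_{ji},\qquad|g_j|\le C\lambda_j.$$
By (5), $\|g_j\|_1\le1$ at every stage. The choice of $C_2$ therefore keeps all supports inside $B(o,1)$, and Lemma 1 does apply at every stage.

For $0\le j<N$ put
$$Z_j=\lambda_j\mu(\Omega_j),\qquad\Delta_j=\|g_{j+1}\|_1-\|g_j\|_1,\qquad U_j=\bigcup_{j<l<N}\Omega_l,\qquad W_j=\lambda_{j+1}\mu(U_j).$$
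Let $Z=\sum Z_j$, which is finite. Note that $g_{j+1}=f$ off $U_j$. Since $W_j\le\sum_{l>j}\tau^{-2(l-j-1)}Z_l$, and since the $\Delta_j$ telescope,
$$\sum_jW_j\le2Z,\qquad\sum_j\Delta_j\le1.\tag{9}$$

The function $g_0$ is a bounded multiple of an atom on $B(o,1)$, so $\|g_0\|_{\mathfrak h^1}+\|Tg_0\|_1\le C$. Each $b_{ji}$ has integral zero and is bounded by $C\lambda_{j+1}$. From $f=g_0+\sum_{j,i}b_{ji}$ and (3) we get
$$\|f\|_{\mathfrak h^1}\le C+C\tau^2Z.\tag{10}$$
It remains to bound $Z$.

### Step 2. The functions $Tb_j$ are almost disjointly supported

The sets $F_j=\Omega_j\setminus U_j$ are pairwise disjoint. We have $\|b_j\|_2^2\le\|b_j\|_\infty\|b_j\|_1\le C\lambda_{j+1}Z_j$. Thus (4) and (1) give
$$\int_{X\setminus F_j}Tb_j\le\int_{X\setminus\Omega_j}Tb_j+\int_{U_j}Tb_j\le CZ_j+C(W_jZ_j)^{1/2}.$$
By (9), the function $G=\sum_j\mathbf 1_{X\setminus F_j}Tb_j$ satisfies $\|G\|_1\le CZ$.

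On $F_j$ we have $Tb_j\le Tf+Tg_0+G$. Hence $\sum_jTb_j\le Tf+Tg_0+2G$ a.e. Integrating, and applying Lemma 3 to each $b_j$, we obtain
$$\sum_{j,i}\int_{2B_{ji}}T(\phi_{ji}b_j)\le\|Tf\|_1+C(Z+1).\tag{11}$$

### Step 3. Large values control $Z$

Put
$$E_j=\{|g_{j+1}|>\tau\lambda_j\},\qquad H_j=\int_{E_j}|g_{j+1}|,\qquad H=\sum_{j<N}H_j<\infty.$$
Up to a null set, $E_j\subset\Omega_j$. For $1\le j<N$, (3) and (5) give
$$Z_j\le C\int_{\Omega_j}|g_{j+1}|=C\Big(\Delta_j+\int_{\Omega_j}|g_j|\Big)\le C\big(\Delta_j+H_{j-1}+\tau\lambda_{j-1}\mu(\Omega_j)\big).$$
Here $\tau\lambda_{j-1}\mu(\Omega_j)=Z_j/\tau$, which can be absorbed on the left for large $\tau$. Since $Z_0\le C$, (9) yields
$$Z\le C_3(1+H).\tag{12}$$

### Step 4. Applying the test

Put $h_{ji}=\phi_{ji}g_{j+1}$ and $u_{ji}=|h_{ji}|\mathbf 1_{E_j}$. By (3) and Chebyshev's inequality,
$$\mu\{u_{ji}>0\}\le C\tau^{-1}\mu(B_{ji})\le\varepsilon\mu(B_{ji})$$
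for large $\tau$. Fix such a $\tau$, for which (12) also holds. The hypothesis gives
$$C_0H=C_0\sum_{j,i}\|u_{ji}\|_1\le\sum_{j,i}\int_{2B_{ji}}Tu_{ji}.\tag{13}$$

Choose $\zeta_{ji}\in\mathbb C$ with $|\zeta_{ji}|=1$ and $\zeta_{ji}\int h_{ji}=|\int h_{ji}|$. Put $e_{ji}=u_{ji}-\zeta_{ji}\phi_{ji}b_j$, so that
$$e_{ji}=\big(|h_{ji}|-\zeta_{ji}h_{ji}\big)-|h_{ji}|\mathbf 1_{X\setminus E_j}+\zeta_{ji}\phi_{ji}g_j.$$
We estimate these three terms in $L^2$.

For the first, use the identity $\big||z|-z\big|^2=2|z|(|z|-\operatorname{Re}z)$, the bound $|h_{ji}|\le C\tau^2\lambda_j$, and (5):
$$\lambda_j^{-1}\sum_i\big\||h_{ji}|-\zeta_{ji}h_{ji}\big\|_2^2\le C\tau^2\sum_i\Big(\int|h_{ji}|-\Big|\int h_{ji}\Big|\Big)\le C\tau^2\Delta_j.$$

For the second, split $\Omega_j\setminus E_j$ into the points where $|g_{j+1}|\le\lambda_j$, the points of $U_j$, and the remaining points, where $g_{j+1}=f$. This gives
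$$\lambda_j^{-1}\sum_i\|h_{ji}\mathbf 1_{X\setminus E_j}\|_2^2\le\lambda_j^{-1}\int_{\Omega_j\setminus E_j}|g_{j+1}|^2\le Z_j+W_j+\tau\int_{\lambda_j<|f|\le\tau\lambda_j}|f|.$$
The sets in the last integral are disjoint as $j$ varies.

For the third, $\lambda_j^{-1}\sum_i\|\phi_{ji}g_j\|_2^2\le CZ_j$.

Summing over $j$ and using (1), (3) and (9), we find
$$\sum_{j,i}\int_{2B_{ji}}Te_{ji}\le C\sum_{j,i}\big(\lambda_j\mu(B_{ji})+\lambda_j^{-1}\|e_{ji}\|_2^2\big)\le C(Z+\tau^2).$$
Since $Tu_{ji}\le T(\phi_{ji}b_j)+Te_{ji}$, (11) and (13) now give
$$C_0H\le\|Tf\|_1+C_4(Z+\tau^2).$$
Take $C_0=C_3C_4+1$. By (12), $H\le\|Tf\|_1+C\tau^2$. Then (12) and (10) prove (8) for bounded $f$ supported in a ball of radius $1/2$.

### Step 5. General $f$

First let $f,Tf\in L^1$, with $f$ supported in $B(o,1/8)$. For large $\lambda$, Lemma 1 gives $f=g^\lambda+b^\lambda$, with $g^\lambda$ bounded and supported in $B(o,1/2)$. As $\lambda\to\infty$ we have $\mu(\Omega^\lambda)\to0$, so
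$$Z^\lambda:=\lambda\mu(\Omega^\lambda)\le C\int_{\Omega^\lambda}|f|\to0.$$
Thus $\|b^\lambda\|_1\to0$. By (4), (1) and $\|g^\lambda\|_2^2\le C\lambda\|f\|_1$,
$$\|Tb^\lambda\|_1\le CZ^\lambda+\int_{\Omega^\lambda}Tf+C(Z^\lambda\|f\|_1)^{1/2}\to0.$$
Applying (8) to the differences $g^\lambda-g^{\lambda'}$ shows that $g^\lambda$ converges in $\mathfrak h^1$. Its limit is $f$, and (8) passes to the limit.

Finally, let $f,Tf\in L^1$ be arbitrary. Take a regular cover of $X$ by balls of radius $1/8$. Lemma 3 with $b_i=\phi_if$, together with (7), gives
$$\sum_i\|T(\phi_if)\|_1\le\|Tf\|_1+C\|f\|_1.$$
Apply the previous case to each $\phi_if$ and sum. ∎

## 4. Maximal operators

From now on, constants may also depend on the operator or kernel.

**Lemma 4** (Zó's argument [Z]). *If $K$ is a Hörmander kernel, then $K_*$ is admissible.*

*Proof.* Each $K_t(x,\cdot)$ is bounded, so $K_*$ is countably subadditive on $L^1$. Property (T) follows from (K3) when $r_B=1$. When $\int b=0$, it follows from (K2) after subtracting the value of the kernel at the centre of $B$. These two facts suffice for (4), up to the factor $A$. By (K1), $\|K_*g\|_\infty\le A\|g\|_\infty$.

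Let $f$ be supported in a ball $B$ of radius $1$. We claim that
$$\mu(2B\cap\{K_*f>C\lambda\})\le C\|f\|_1/\lambda\qquad(\lambda>0).$$
If $\lambda\le2^\nu C_1\|f\|_1/\mu(B)$, this follows from doubling. Otherwise Lemma 1 gives $f=g'+b$ with $K_*g'\le C\lambda$, and the claim follows from (3), (4) and Chebyshev's inequality.

Write a general $f\in L^1$ as a sum of disjointly supported pieces $f_i$, supported in unit balls $B_i$ whose doubles have bounded overlap. Then
$$K_*f\le C\sup_i\mathbf 1_{2B_i}K_*f_i+\sum_i\mathbf 1_{X\setminus2B_i}K_*f_i.$$
The claim and (T) give the weak type $(1,1)$ bound. Marcinkiewicz interpolation gives the $L^2$ bound. ∎

The next lemma adapts Stein's reverse weak type argument [Ste]. Call $(u,y,\rho,\lambda)$ a *stopping configuration* if $0\le u\in L^1$ and
$$u_{B(y,\rho)}\ge\lambda>0,\qquad u_{B(y,s)}\le D\lambda\quad\text{for all }s\ge\rho.$$

**Lemma 5.** *Let $T$ be admissible. Suppose there are $L\ge1$ and $\kappa>0$ with the following property. For every stopping configuration and every $R\in(\rho,1]$ with $V(y,R)\ge LV(y,\rho)$, there is $r\in[\rho,R]$ such that*
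$$\mu(B(y,r)\cap\{Tu>\kappa\lambda\})\ge\kappa V(y,r).\tag{14}$$
*Then $T$ satisfies (b) of Theorem B.*

*Proof.* Let $u$ and $B$ be as in the definition of $\Phi_T(\varepsilon)$. Put $R=r_B$, and let $DLu_B\le\lambda\le u_B/(2\varepsilon)$. For $y\in B$ we have $\mu(B)\le DV(y,R)$, so $u_{B(y,s)}\le\lambda$ for all $s\ge R$.

For a.e. $y$ with $u(y)>\lambda$, there is a largest radius $\rho=2^{-k}R$, $k\ge1$, with $u_{B(y,\rho)}>\lambda$. By maximality and doubling, this gives a stopping configuration. Also
$$V(y,\rho)\le\|u\|_1/\lambda\le V(y,R)/L.$$
We therefore obtain a ball $B(y,r)\subset2B$ satisfying (14). Select disjoint balls $B(y_i,r_i)$ among these whose fivefold dilates cover almost all of $\{u>\lambda\}$. Since $\int_{u\le\lambda}u\le\lambda\varepsilon\mu(B)\le\frac12\|u\|_1$,
$$\tfrac12\|u\|_1\le\int_{u>\lambda}u\le D\lambda\sum_iV(y_i,5r_i)\le C\lambda\,\mu(2B\cap\{Tu>\kappa\lambda\}).$$
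Integration against $d\lambda/\lambda$ gives $\|u\|_1\log^+\frac1{2DL\varepsilon}\le C\int_{2B}Tu$. ∎

### Proof of Corollary C

The operator $K'_*$ is bounded on $L^1$, so we may take $K'=0$. We show that $K$ is a Hörmander kernel and that $K_*$ satisfies (b). Since (b) implies (c), Section 3 then applies. All radii that contribute below are bounded in terms of $R_0$, so doubling is available.

*The Hörmander conditions.* Split $X$ into the regions $2^jt\le t+d(x,y)<2^{j+1}t$, $j\ge0$. By (D1), the integral of $|K_t|$ over the $j$th region, in either variable, is at most $C\omega(2^{-j})$. This gives (K1). Also $K^\sharp(x,y)\le C/V(y,d(x,y))$ for $x\ne y$, which gives (K3).

For (K2), put $\delta=d(y,z)>0$. The bound on $K^\sharp$ handles the region $2\delta\le d(x,y)<4\delta$. By (D2), the region $2^j\delta\le d(x,y)<2^{j+1}\delta$, $j\ge2$, contributes at most $C\omega(2^{-j})$.

*(α) implies (β).* Choose $\eta\le1/4$ with $\omega(\eta)\le c_0/2$. By (D2), $K_t(x,y)\ge c_0/(2V(x,t))$ when $d(x,y)<\eta t$ and $t\le t_0$. Integration in $x$ gives (β) with a smaller constant.

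*(β) implies (14).* Take $L=D+1$, so that $R>2\rho$ in Lemma 5, and put $r=2\rho$. Let $t=2^{-N}\rho$, where $2^{-N}\le t_0$, and set
$$\theta_N=\sum_{j\ge0}\omega(2^{-j})\min\{1,2^{j-N}\}.$$
Then $\theta_N\to0$ as $N\to\infty$.

Write $u=u_1+u_2$ with $u_1=u\mathbf 1_{B(y,4\rho)}$. The upper bounds on the means of $u$ give $\|u_1\|_1\le C\lambda V(y,\rho)$. By (D1), and a sum over dyadic annuli about $y$ for $u_2$, they also give
$$|K_tu_1|\le C_N\lambda,\qquad|K_tu_2|\le C\lambda\sum_{j\ge N}\omega(2^{-j})\le C\theta_N\lambda\qquad\text{on }B(y,2\rho).$$
Let $\phi=\min\{1,(2-d(\cdot,y)/\rho)_+\}$. The splitting used for (K1) gives, for every $z$,
$$\int|\phi(x)-\phi(z)|\,|K_t(x,z)|\,d\mu(x)\le C\theta_N.$$
Using (β), we obtain
$$\operatorname{Re}\int\phi\,K_tu\ge c_0\int\phi u_1-C\theta_N\lambda V(y,\rho)\ge(c_0-C\theta_N)\lambda V(y,\rho).$$
Fix $N$ with $C\theta_N\le c_0/2$. On $B(y,2\rho)$, the function $|K_tu|$ then has mean at least $c_0\lambda/(2D)$ and is bounded by a fixed multiple of $\lambda$. This implies (14) for some $\kappa>0$. ∎

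### Completion of the proof of Theorem B

Only (a) ⇒ (b) remains. The kernel
$$S_t(x,y)=V(x,t)^{-1}(1-d(x,y)/t)_+\tag{15}$$
satisfies (D1), (D2) and (α), with $\omega(s)=Cs$. By the preceding proof, $S_*$ is admissible and satisfies (b).

Suppose that $T$ characterises $\mathfrak h^1$. Let $u$ and $B$ be as in the definition of $\Phi_T(\varepsilon)$, and put $v=u-u_B\mathbf 1_B$. By (1), (2), (a) and (T),
$$\int_{2B}S_*u\le C(\|v\|_{\mathfrak h^1}+\|u\|_1)\le C(\|Tv\|_1+\|u\|_1)\le C\Big(\int_{2B}Tu+\|u\|_1\Big).$$
Thus $\Phi_{S_*}\le C(\Phi_T+1)$, which proves (b). ∎

### Proof of Theorem A

If $p\ge0$ is supported in $B(y,s)$, where $s\le1$, and $\int p=1$, then (K2) gives
$$\int_{d(x,y)\ge2s}|K_*p(x)-K^\sharp(x,y)|\,d\mu(x)\le A.\tag{16}$$

*Necessity.* Let $L>D$, and let $y,\rho,r$ be as in the definition of $\Psi_K(L)$. Take
$$B=B(y,r/2),\qquad u=\mathbf 1_{B(y,\rho/2)}/V(y,\rho/2).$$
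Then $\mu\{u>0\}\le(D/L)\mu(B)$, and (K1) gives $\int_{B(y,\rho)}K_*u\le AD$. By (16),
$$\Psi_K(L)\ge\Phi_{K_*}(D/L)-A(D+1).$$
If $K_*$ characterises $\mathfrak h^1$, the right side tends to infinity by Theorem B.

*Sufficiency.* Suppose $\Psi_K(L_0)\ge4A$, with $L_0>1$. We verify the hypothesis of Lemma 5 with $L=DL_0$. In that lemma we then have $V(y,R)\ge L_0V(y,2\rho)$. Let $r$ be the smallest of the radii $2^{-k}R$, $k\ge0$, with $V(y,r)\ge L_0V(y,2\rho)$. Then
$$r>2\rho,\qquad V(y,r)\le D^2L_0V(y,\rho).$$
Put $B'=B(y,\rho)$, $Y=B(y,r)\setminus2B'$, and
$$v_1=\frac{K_*(u\mathbf 1_{B'})}{\int_{B'}u},\qquad v_2=\frac{K_*\mathbf 1_{B'}}{\mu(B')}\le\frac A{\mu(B')}.$$
Since $\int_YK^\sharp(\cdot,y)\ge4A$, two applications of (16) give
$$2A\le\int_Y\min\{v_1,v_2\}\le A+\frac A{\mu(B')}\,\mu\big(Y\cap\{v_1>A/V(y,r)\}\big).$$
The last set therefore has measure at least $\mu(B')\ge V(y,r)/(D^2L_0)$. On this set, positivity of $K$ gives
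$$K_*u\ge\lambda\mu(B')v_1>A\lambda/(D^2L_0).$$
This is (14). Lemma 5 and Theorem B finish the proof. ∎

## 5. Proof of Corollary D

Let $n=\dim X$. The Bishop–Gromov theorem says that $V(x,r)/v(r)$ is nonincreasing in $r$, where $v$ is the volume function of a comparison space of constant negative curvature. In particular,
$$V(x,R)\le C(R/r)^ne^{CR}V(x,r)\qquad(r\le R),$$
so $X$ is locally doubling.

**Ball averages.** For $r=2^{-k}$ and $r/2<t\le r$, put $K_t(x,y)=\mathbf 1_{\{d(x,y)<r\}}/V(x,r)$. Conditions (K1) and (K3) are immediate.

Let $\delta=d(y,z)$ and $d(x,y)\ge2\delta$. Then $K_t(x,y)\ne K_t(x,z)$ only if $r>\delta$ and $r-\delta\le d(x,y)<r+\delta$. The integral in (K2) is therefore at most
$$C\sum_{r=2^{-k}>\delta}\Big(1-\frac{V(y,r-\delta)}{V(y,r+\delta)}\Big)\le C\sum_{r=2^{-k}>\delta}\frac\delta r\le C,$$
by Bishop–Gromov. Moreover $K^\sharp(x,y)\ge c/V(y,d(x,y))$ for $0<d(x,y)<1$. Integration gives $\Psi_K(L)\ge c\log L$, so Theorem A applies.

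**Semigroups.** We follow the splitting in [MMV, Section 5]. The heat kernel $p_s$ is symmetric and nonnegative, and $\int p_s(x,y)\,d\mu(x)\le1$. For $0<s\le1$ it satisfies the standard estimates [LY, D]
$$p_s(x,y)+\sqrt s\,|\nabla_yp_s(x,y)|\le\frac{Ce^{-d(x,y)^2/(Cs)}}{V(x,\sqrt s)},\qquad p_s(x,x)\ge\frac c{V(x,\sqrt s)}.\tag{17}$$
For $\alpha<1$, the kernel of $e^{-t^{2\alpha}\mathcal L^\alpha}$ is $\int_0^\infty F(s/t^2)p_s\,ds/s$. Here $F(s)/s$ is the one-sided stable probability density, which is positive, and [MMV, Lemma 5.2]
$$F(s)\le Cs^{-\alpha}\exp(-cs^{-\alpha/(1-\alpha)}).$$
Put $P_t=\int_0^1F(s/t^2)p_s\,ds/s$ if $\alpha<1$, and $P_t=p_{t^2}$ if $\alpha=1$. For $\alpha<1$ and $w=t+d(x,y)\le3$, the estimates above give
$$P_t+w|\nabla_yP_t|\le\frac C{V(x,w)}\int_0^\infty\Big(\frac t{\sqrt s}\Big)^{2\alpha}\Big(1+\frac w{\sqrt s}\Big)^{-3}\frac{ds}s\le\frac{C(t/w)^{2\alpha}}{V(x,w)}.$$
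For $\alpha=1$ the final bound follows directly from (17).

Let $K_t(x,y)=\min\{1,(2-d(x,y))_+\}P_t(x,y)$. The last bound and integration along minimising geodesics give (D1) and (D2), with $\omega(s)=Cs^{\min\{1,2\alpha\}}$. The lower bound in (17) gives (α); for $\alpha<1$, restrict the integral defining $P_t$ to $s\le t^2$.

Uniformly in $t\le1$, the remaining part of the semigroup kernel is at most
$$\mathbf 1_{\{d(x,y)\ge1\}}\sup_{s\le1}p_s(x,y)+C\int_1^\infty s^{-1-\alpha}p_s(x,y)\,ds.$$
The first term is at most $CV(y,1)^{-1}e^{-d(x,y)^2/C}$. Both terms have integral in $x$ bounded independently of $y$, so Corollary C applies. ∎

## 6. Boundedness on $\mathfrak h^1$ cannot replace (K2)

**Proposition E.** *Let $S$ be the kernel (15) on $\mathbb R$. There is a kernel $K$ with $S/2\le K\le2S$ such that $K_*:\mathfrak h^1\to L^1$ is bounded, but $K_*f\in L^1$ for some $f\in L^1\setminus\mathfrak h^1$.*

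Such a kernel satisfies (K1), (K3) and $\Psi_K(L)\to\infty$, because $S$ does.

*Proof.* Let $\gamma=-1+i\xi$. As $\xi\to\infty$, the integrals of $1$, $\cos\xi s$ and $\sin\xi s$ against $e^{\gamma s}\,ds$ on $(0,\infty)$ tend to $0$, $1/2$ and $i/2$. We can therefore fix a large $\xi$ and small real $a_1,a_2$ such that $m(s)=1+a_1\cos\xi s+a_2\sin\xi s$ satisfies
$$\tfrac12\le m\le2,\qquad\int_0^\infty m(s)e^{\gamma s}\,ds=0.$$
Let $\ell(y)=\log\log(1/|y|)$ for $0<|y|\le1/e$, and $\ell(y)=0$ otherwise. Put
$$m_t(y)=m(\ell(y)-\ell(t)),\qquad K_t(x,y)=S_t(x,y)m_t(y).$$

*Boundedness.* Since $K_*f\le2S_*|f|$, it suffices to estimate $K_*a$ outside $2I$, for an atom $a$ on $I=(z-r,z+r)$ with $r<1$. We have
$$\inf_{\beta\in\mathbb R}\Big(\frac1{|I|}\int_I|\ell-\beta|^2\Big)^{1/2}\le\frac C{\log(e/r)}.$$
Indeed, if $|z|\ge2r$, then $|\ell'|\le C/(r\log(e/r))$ a.e. on $I$. Otherwise $|\ell(y)-\ell(3r)|\le C\log(3r/|y|)/\log(e/r)$ a.e. on $I$.

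Since $m$ is Lipschitz and $\int a=0$, it follows that $|\int m_ta|\le C/\log(e/r)$. For $x\notin2I$, only $t\ge|x-z|/2$ contributes. Replacing $S_t(x,y)$ by $S_t(x,z)$ gives
$$K_*a(x)\le C\Big(\frac r{|x-z|^2}+\frac1{|x-z|\log(e/r)}\Big)\mathbf 1_{\{|x-z|\le2\}}.$$
The integral of this outside $2I$ is bounded uniformly.

*Failure of the converse.* Let $f=e^{\gamma\ell}|\ell'|\mathbf 1_{(0,1/e)}$ and $Q(s)=s^{-1}\log^{-2}(e+1/s)$. Then $|f|\le CQ$ on $(0,1/e)$, so $f\in L^1$. For $t\le1/e$, the substitution $s=\ell(y)-\ell(t)$ gives
$$\int_0^tm_tf=0,\qquad\Big|\int_0^tf\Big|=\frac1{|\gamma|\log(1/t)}.$$
If $t\le|x|/2$, then $|K_tf(x)|\le CQ(|x|)$. If $t>1/e$, then $|K_tf|\le C$. In the remaining range,
$$\Big|K_tf(x)-S_t(x,0)\int_0^tm_tf\Big|\le\frac C{t^2}\int_0^ty|f(y)|\,dy+\frac Ct\int_t^{3t}|f|\le CQ(t)\le CQ(|x|).$$
Hence $K_*f(x)\le CQ(|x|)\mathbf 1_{[-2,2]}(x)$, which is integrable.

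The same estimate with $m\equiv1$ and $t=2|x|$ gives $S_*f(x)\ge c/(|x|\log(1/|x|))$ for small $x\neq0$. Thus $S_*f\notin L^1$, and $f\notin\mathfrak h^1$ by (2). ∎
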